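\documentclass[aps,amssymb,amsmath,nofootinbib,notitlepage,prd]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem*{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{Branching of $SU(3)$ Center Vortices:\\ A Strict Order Parameter and Lower Bounds from Confinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In lattice simulations, the density of $SU(3)$ vortex branching points scales like a physical quantity and drops at deconfinement, but it is not an order parameter. We derive exact results for center-valued lattice fields, assuming only symmetries and a decay of vortex correlations. From the branching points alone we construct a strict order parameter, which vanishes throughout the confined phase and is positive in sufficiently ordered deconfined phases. We prove that confinement requires branching lines on all large length scales. We also bound the branching density from below, in space slices and in time slices, by expressions in which the lattice spacing does not appear. It follows that a large, finite penalty on branching removes the massive confined phase from the random vortex model. The same argument shows that symmetric tricolour percolation is in its extended phase, which answers a question of Sheffield and Yadin.
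\end{abstract}
\maketitle

\section{Introduction}

Center vortices explain confinement through the random center phases which they contribute to large Wilson loops \cite{thooft,mack}. They can be located in lattice configurations by center projection \cite{deldebbio}, their density scales towards the continuum \cite{langfeld}, and they stop percolating in space slices at the deconfinement transition \cite{elrt}.

For the colour group $SU(3)$, three vortex sheets can meet along a line. Such branching was first related to deconfinement in a random surface model \cite{eqr}. Spengler, Quandt and Reinhardt \cite{sqr} then measured it in Yang-Mills theory. At three couplings, they found a branching density $\rho_B$ which is independent of the lattice spacing and falls steeply at the critical temperature. It remains nonzero on both sides, so they obtained an indicator of the transition rather than an order parameter. They also asked what happens to confinement when branching is suppressed. Later simulations have described the branching geometry in much greater detail \cite{biddle,mickley,oxman}.

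Branching has also been studied under the name of monopole junctions. Stone \cite{stone} and Nguyen, Sulejmanpasic and \"Unsal \cite{nsu} argued that vortices without junctions produce a photon phase instead of confinement, and Ref.~\cite{gls} confirmed this numerically in $\Z_N$ models. The strongest analytical result known to us is that of Hayashi and Tanizaki \cite{ht}. Assuming that a gapped phase is described by a topological field theory, they show that vortex condensation implies monopole condensation. Both notions are defined there by twisted partition functions, so the result does not bound the size or density of the branching lines in lattice configurations.

The present paper proves statements about those lines. Theorem~\ref{t1} gives a strict order parameter which depends only on the signed branching points. Theorem~\ref{t2} shows that confinement forces branching lines on all large scales, and bounds $\rho_B$ from below in space slices. Theorem~\ref{t3} gives a bound in time slices, on either side of the transition. The theorems use neither a local action nor reflection positivity, since neither is available after fixing the maximal center gauge. They do require a decay of correlations, which for the Yang-Mills ensemble remains an assumption.

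Section~\ref{s2} introduces the branching charge and relates it to the Polyakov loop. Section~\ref{s3} states the assumptions. Section~\ref{s4} contains the results and their proofs, and the last section lists what remains open.

\section{Center vortex branching lines}
\label{s2}

We consider $\Z_3$-valued links on the lattice $\Z_{L_t}\times\Z^3$, with spacing $a$ and temperature $T=1/(aL_t)$. Lengths are in lattice units unless $a$ is displayed, and $|x|$ is the maximum norm. For real $X$ we write $\omega^X=e^{2\pi iX/3}$. Each plaquette has a unique representation
\begin{equation}
Z_{\mu\nu}=\omega^{n_{\mu\nu}},\qquad n_{\mu\nu}=-n_{\nu\mu}\in\{-1,0,1\}.
\end{equation}
By the Bianchi identity, the flux out of an elementary cube is a multiple of three. With forward differences $\nabla_\mu$, this defines the integer \emph{branching charge} \cite{degrand,gls},
\begin{equation}
3m_{\lambda\mu\nu}=\nabla_\lambda n_{\mu\nu}+\nabla_\mu n_{\nu\lambda}+\nabla_\nu n_{\lambda\mu}.
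\label{charge}
\end{equation}
If $\nu$ faces of the cube are pierced by vortices, then $3m$ is a sum of $\nu$ signs, which gives Table~\ref{tab}. We write $\hat\rho_B=a^3\rho_B$ for the probability that a cube has $m\ne0$. This is the density of Ref.~\cite{sqr}, except that it includes the double branchings, which were found there to be negligible.

\begin{table}[h]
\begin{tabular}{c|c|l}
\hline\hline
$\nu$ & $m$ & interpretation\\ \hline
$0,2,4$ & $0$ & no branching\\
$3,5$ & $\pm1$ & branching\\
$6$ & $0$ or $\pm2$ & crossing or double branching\\
\hline\hline
\end{tabular}
\caption{Branching charge of a cube with $\nu$ pierced faces.}
\label{tab}
\end{table}

The oriented sum of $m$ over the eight faces of a hypercube vanishes, so $m$ is a conserved current on the dual lattice. We label hypercubes by their lowest corner $(t,x)$ and \emph{join} two of them when their common face has $m\neq0$. A nontrivial connected component is a \emph{branching line}. Its \emph{extent} $D$ is the diameter of its set of spatial labels $x$.

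Let $P(x)\in\Z_3$ be the Polyakov loop. Summing over time gives two integer fields on $\Z^3$,
\begin{equation}
e_i(x)=\sum_t n_{i0}(t,x),\qquad J_{ij}(x)=\sum_t m_{ij0}(t,x).
\end{equation}
The current $J$ counts the signed branching points in space slices. With $(\curl e)_{ij}=\nabla_ie_j-\nabla_je_i$, Stokes' theorem and eq.~(\ref{charge}) give
\begin{equation}
P(x+\hat\imath)=\omega^{e_i(x)}P(x),\qquad \curl e=3J.
\label{basic}
\end{equation}

\section{Analytical setup}
\label{s3}

\paragraph{Ensembles:}
An ensemble is a probability distribution of $(n,P)$ which is invariant under spatial translations. Densities in space slices are averaged over time and orientation. An ensemble is \emph{pure} if it is ergodic under spatial translations. It is \emph{confined} if it is pure and invariant under the center transformation $(n,P)\to(n,\omega P)$. The symmetric mixture of three deconfined phases is not pure, and hence not confined.

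\paragraph{Susceptibility:}
A \emph{stationary field} is a translation-covariant function of the configuration. For a real stationary field $v$ on the links of $\Z^3$, let $\chi(v)$ be the smallest constant such that
\begin{equation}
\av{(f,v)^2}\le\chi(v)\,\|f\|^2
\label{chi}
\end{equation}
for all real $f$ of finite support. The scalar product and norm are those of $\ell^2$. Then $\sqrt\chi$ obeys the triangle inequality, and the Cauchy--Schwarz inequality gives
\begin{equation}
\chi(v)\le\sum_i\sum_y|\av{v_i(0)v_i(y)}|.
\label{chisum}
\end{equation}

\paragraph{Clustering:}
We call an ensemble \emph{clustering} if the distribution of $n$ is invariant under charge conjugation $n\to-n$, and if there is an integer $\xi\ge1$ such that
\begin{equation}
|\av{F_1F_2}-\av{F_1}\av{F_2}|\le(\xi/d)^{10}.
\label{cluster}
\end{equation}
Here $F_1,F_2$ are any real functions of $n$ with $|F_i|\le1$, supported (at all times) in two spatial cubes of side at most $d$ and at distance at least $d$. Exponential clustering, as expected in a massive phase, is more than sufficient. Clustering implies $\chi(e)<\infty$ by eq.~(\ref{chisum}). Of the three theorems, only Theorem~\ref{t2} needs eq.~(\ref{cluster}); the others need decay only of two-point functions.

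\paragraph{Helmholtz decomposition:}
Let $G_\epsilon=(\epsilon-\Delta)^{-1}$ on $\Z^3$, and let $\hat k^2=\sum_i4\sin^2(k_i/2)$. The following standard fact relies on there being three space dimensions.

\begin{lemma}
If $\chi(v)<\infty$, then, with limits in mean square,
\begin{equation}
v=\nabla\phi_v+\lim_{\epsilon\to0}\curl^\dagger G_\epsilon\curl v,
\qquad
\phi_v=\lim_{\epsilon\to0}G_\epsilon\nabla^\dagger v .
\label{helm}
\end{equation}
The potential $\phi_v$ is a stationary function of $v$, and $\av{\phi_v^2}\le0.253\,\chi(v)$.
\end{lemma}

\begin{proof}
By eq.~(\ref{chi}), the map $f\mapsto(f,v)$ extends continuously to $\ell^2$. We have $(G_\epsilon\nabla^\dagger v)(x)=(\nabla G_\epsilon\delta_x,v)$. The test function converges in $\ell^2$ by dominated convergence in momentum space, and the squared norm of its limit is Watson's integral,
\[
\int_{[-\pi,\pi]^3}\frac{d^3k}{(2\pi)^3}\,\frac1{\hat k^2}=0.2527\ldots
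\]
This proves the claims about $\phi_v$. Since $\nabla\nabla^\dagger+\curl^\dagger\curl=-\Delta$, the decomposition holds at finite $\epsilon$ with the remainder $\epsilon G_\epsilon v$. The remainder tends to zero because $\epsilon/(\epsilon+\hat k^2)\to0$ in $L^2$.
\end{proof}

\section{Results}
\label{s4}

\paragraph{A strict order parameter:}
Assume $\chi(e)<\infty$, and consider the Biot--Savart field of the branching current,
\begin{equation}
b=\lim_{\epsilon\to0}\curl^\dagger G_\epsilon J .
\end{equation}
By eqs.~(\ref{basic}) and (\ref{helm}), the limit exists and $e=\nabla\phi_e+3b$. Thus $\curl b=J$ is an integer, and the phase
\begin{equation}
\Theta(x,y)=\exp\Big(2\pi i\sum_{y\to x}b\Big)
\end{equation}
is independent of the lattice path from $y$ to $x$. We define $\B\ge0$ by
\begin{equation}
\B^2=\lim_{L\to\infty}\frac1{L^6}\sum_{x,y\in[1,L]^3}\av{\Theta(x,y)} .
\end{equation}
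Only the positions and charges of the branching points enter. The construction adapts the monopole part of the Abelian Polyakov loop, which was studied numerically in Refs.~\cite{suzuki,ejiri}.

\begin{theorem}
\label{t1}
In a pure ensemble with $\chi(e)<\infty$, the limit $\B$ exists and has the following properties.
\begin{enumerate}
\item[(a)] If the ensemble is confined, then $\B=0$.
\item[(b)] $\B\ge|\av P|-1.06\sqrt{\chi(e)}$.
\item[(c)] $\B\ge1-5\chi(s)$ for every stationary integer field $s$ with $\curl s=J$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $M=P\,\omega^{-\phi_e}$. From $3b=e-\nabla\phi_e$ and eq.~(\ref{basic}) we get $\Theta(x,y)=M(x)M(y)^*$. The mean ergodic theorem then gives $\B=|\av M|$.

The potential $\phi_e$ depends only on $n$, so a center transformation multiplies $M$ by $\omega$. This proves (a). Statement (b) follows from
\[
|\av M-\av P|\le\av{|\omega^{-\phi_e}-1|}\le\tfrac{2\pi}3\av{\phi_e^2}^{1/2}.
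\]
For (c) we may assume $\chi(s)<\infty$. The Lemma gives $b=s-\nabla\phi_s$, and the integer $s$ drops out of $\Theta$. Hence
\[
\B=|\av{e^{-2\pi i\phi_s}}|\ge1-2\pi^2\av{\phi_s^2}\ge1-5\chi(s).\qedhere
\]
\end{proof}

Thus $\B$ is strict in the sense of Ref.~\cite{sqr}: it vanishes identically in one phase. The field $s$ in (c) describes surfaces spanning the branching lines, so that criterion does not require the vortices themselves to be dilute.

As an example, take $L_t=1$, trivial spatial links and $P=\omega^p$. Let the $p(x)$ be independent, equal to $0,1,-1$ with probabilities $1-2\delta,\delta,\delta$. The field $s=(e-\nabla p)/3$ is $\pm1$ on links joining the values $1$ and $-1$, and zero elsewhere. Eq.~(\ref{chisum}) gives $\chi(s)\le3(2\delta^2+4\delta^3)$. Therefore $\B>0$ for $\delta\le0.15$ and $\B=0$ at $\delta=1/3$, although $\rho_B>0$ for all $0<\delta\le1/3$.

\medskip
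\paragraph{Branching lines in the confined phase:}
For integer $R\ge1$, let $E(z,R)$ be the event that a path of joined hypercubes leads from $|x-z|\le R$ to $|x-z|=2R$. Denote its probability by $\Pi(R)$. The path can be stopped at its first arrival, so the event depends only on $n$ in the spatial cube $z+[-2R,2R+1]^3$.

\begin{theorem}
\label{t2}
In every confined and clustering ensemble,
\begin{equation}
\Pi(R)>\frac1{3\cdot10^6}\qquad\text{for all }R\ge4\xi .
\label{cross}
\end{equation}
In particular, the branching density in space slices obeys
\begin{equation}
\rho_B\ge6\cdot10^{-10}\,\frac{T}{(a\xi)^2}.
\label{space}
\end{equation}
\end{theorem}

The idea is that short branching lines can be spanned by small surfaces. Subtracting these surfaces from the flux turns the Polyakov loop into an integer height function. In three dimensions, clustering then keeps the height fluctuations bounded, which breaks the center symmetry. Step~1 below is a standard percolation recursion, as in Ref.~\cite{gouere}. Height functions were used to obstruct fast decorrelation of proper three-colourings in Ref.~\cite{hsw}.

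\begin{proof}
Put $A=1.5\cdot10^6$, and suppose that $\Pi(R_0)\le1/(2A)$ for some integer $R_0\ge4\xi$. Let $R_k=10^kR_0$. Constants $C$ may depend on $R_0$, $\xi$ and $L_t$, but not on $k$.

\emph{Step 1: long lines are rare.}
A path realizing $E(0,10R)$ visits a point with $|x|=10R$ and a point with $|x|=20R$. Round their coordinates to the nearest multiples of $2R$. This gives grid points $z_1,z_2$ with $|z_1|=10R$ and $|z_2|=20R$, for which both $E(z_1,R)$ and $E(z_2,R)$ occur. The number of possible pairs is $(11^3-9^3)(21^3-19^3)<A$. The two events are supported in cubes of side at most $5R$ and at distance at least $5R$. Hence
\begin{equation}
\Pi(10R)\le A\big[\Pi(R)^2+(\xi/5R)^{10}\big].
\end{equation}
Since $A^2\,20^{-10}<1/4$, the numbers $\theta_k=A\,\Pi(R_k)$ satisfy
\[
\theta_0\le\tfrac12,\qquad\theta_{k+1}\le\theta_k^2+\tfrac14\,10^{-10k}.
\]
By induction $\theta_k\le1/2$, so $\theta_k^2\le\theta_k/2$ and $\theta_k\to0$. Once $\theta_k\le10^{-11}$, the sequence $\tilde\theta_k=10^{10k}\theta_k$ obeys $\tilde\theta_{k+1}\le\tilde\theta_k/10+10^{10}/4$ and is bounded. Therefore
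\begin{equation}
\Pi(R_k)\le CR_k^{-10}.
\label{rare}
\end{equation}
An infinite line would realize $E(0,R_k)$ for all large $k$. Thus all branching lines are finite with probability one.

\emph{Step 2: spanning surfaces.}
The restriction of $m$ to one line $\Gamma$ is conserved. Its time sum $J_\Gamma$ is a conserved integer current on the spatial dual lattice, supported in the smallest box containing the spatial labels of $\Gamma$.

Push this current in direction 1 onto the lower face of the box, and then in direction 2 onto the lower edge of that face. What remains is a conserved current on a line segment, which must vanish. The dual plaquettes swept out, counted with signs, therefore define an integer link field $s_\Gamma$ with $\curl s_\Gamma=J_\Gamma$. Each current element sweeps a given plaquette at most once, so $|s_\Gamma|\le\sum|J_\Gamma|$. The construction is translation covariant and odd under $n\to-n$.

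Let $s^{(k)}$ be the sum of $s_\Gamma$ over lines with $R_{k-1}\le D<R_k$, where $R_{-1}=0$. A line can contribute to a link based at $x$ only if its box contains $x$. It then lies at distance less than $R_k$ from $x$. Thus $s^{(k)}(x)$ depends only on $n$ in $x+[-R_k,R_k]^3$, has mean zero, and is bounded by $CR_k^3$.

If $k\ge2$ and $s^{(k)}(x)\ne0$, then $E(z,R_{k-2})$ occurs for one of at most $102^3$ points $z\in2R_{k-2}\Z^3$ near $x$. By eq.~(\ref{rare}),
\begin{equation}
\mathrm{Prob}\big(s^{(k)}(x)\ne0\big)\le CR_k^{-10}.
\label{sparse}
\end{equation}
In eq.~(\ref{chisum}) we use eq.~(\ref{sparse}) for $|y|\le4R_k$, and eq.~(\ref{cluster}) with $d=|y|/2$ otherwise. This gives
\begin{equation}
\chi(s^{(k)})\le CR_k^6\Big[R_k^3\,R_k^{-10}+\sum_{|y|>4R_k}|y|^{-10}\Big]\le\frac{C}{R_k}.
\end{equation}
By eq.~(\ref{sparse}) and the Borel--Cantelli lemma, the sum $s=\sum_ks^{(k)}$ almost surely has finitely many nonzero terms on each link. It is a stationary integer function of $n$ with $\curl s=J$. Moreover $\chi(s)<\infty$, since $\sum_kR_k^{-1/2}$ converges.

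\emph{Step 3: the center symmetry is broken.}
The field $v=e-3s$ has zero curl and finite susceptibility. By the Lemma, $v=\nabla\phi_v$, where $\phi_v$ is a stationary function of $n$. Since $v\equiv e$ modulo 3, eq.~(\ref{basic}) shows that
\[
P(x)\,\omega^{-\phi_v(x)}
\]
does not depend on $x$. It is therefore translation invariant, and by ergodicity it almost surely equals a fixed number of modulus one. A center transformation multiplies it by $\omega$ but leaves its distribution unchanged. This contradiction proves eq.~(\ref{cross}).

Finally, a path realizing $E(0,R)$ leaves the region $|x|\le R$ through one of $6L_t(2R+1)^2$ cubes, all of which lie in space slices. Hence $\Pi(R)\le6L_t(2R+1)^2\hat\rho_B$. Taking $R=4\xi$ and using $2R+1\le9\xi$ gives eq.~(\ref{space}).
\end{proof}

The constants are far from optimal, but they do not depend on $a$ or $L_t$. If the clustering length $a\xi$ stays bounded as $a\to0$ at a fixed temperature in the confined phase, then $\rho_B$ cannot tend to zero. The inequality $\rho_B\le3w_B\rho$ of Ref.~\cite{sqr} extends this to the branching probability per unit length $w_B$, provided that the vortex density $\rho$ stays bounded.

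A crossing path also visits one of at most $26L_tR^2$ hypercubes with $|x|=R$. For $R\ge4\xi$, a hypercube therefore lies on a line of extent at least $R$ with probability at least $\mathrm{const}/R^2$. In particular, $\av{D^2}=\infty$ throughout a confined and clustering phase.

Two examples with $L_t=1$ and $P=\omega^p$ show the limits of Theorems~\ref{t1} and \ref{t2}.
\begin{enumerate}
\item \emph{Some decay of correlations is necessary.} Let $p(x)=p_1(x_1)+p_2(x_2)+p_3(x_3)$, with all terms independent and uniform modulo 3. This ensemble of flat vortex sheets is confined, but $e_i$ depends only on $x_i$ and there is no branching.
\item \emph{No function of the branching points detects every broken phase.} Start from independent uniform $p(x)$, and reset to $0$ every site which agrees with all 26 surrounding sites. A plaquette containing such a site carries at most two values before and after the change, so $m$ is unaltered. Both ensembles are pure and clustering, but $\av P$ changes from $0$ to $3^{-26}$. A condition such as (b) or (c) in Theorem~\ref{t1} is thus unavoidable.
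\end{enumerate}

\medskip
\paragraph{Suppression of branching:}
Consider $\Z_3$ links on a torus with even sides, weighted by $\prod_c\eta_c$. The factor $\eta_c\in[0,1]$ is a function of the six fluxes on the cube $c$ which respects the lattice symmetries. We require $\eta_c=1$ if no face is pierced, and $\eta_c\le\zeta$ if $m\neq0$. This class contains the model of Ref.~\cite{eqr}, with any non-negative area and curvature couplings and an added branching fugacity $\zeta$. It also contains the $\Z_3$ model of Ref.~\cite{gls}.

\begin{corollary}
\label{c1}
Let $\zeta<1/189$ and let $L_t$ be even. In any infinite-volume limit of these models, almost no ergodic component is both confined and clustering.
\end{corollary}

\begin{proof}
Call a hypercube marked if one of its faces has $m\neq0$. Given the links in two opposite lattice hyperplanes, the two halves of the torus are independent and have mirror-image distributions. The measure is thus reflection positive. The chessboard estimate \cite{fils} states that $k$ given hypercubes are then all marked with probability at most $q^{k/V}$, where $q$ is the probability that all $V$ hypercubes are marked.

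By current conservation, a marked hypercube has at least two branching faces. Marking all hypercubes therefore takes at least $V$ branching cubes. There are $3^{4V}$ configurations, of which the $3^{V-1}$ pure gauges have weight one. Hence $q\le3(27\zeta)^V$. Counting self-avoiding paths of $R$ steps gives, in the limit,
\[
\Pi(R)\le L_t(2R+1)^3\cdot8\cdot7^{R-1}(27\zeta)^{R+1}.
\]
This is summable in $R$ for $\zeta<1/189$. The same sum is then finite in almost every ergodic component, which is incompatible with eq.~(\ref{cross}).
\end{proof}

Ref.~\cite{sqr} proposed to control branching in order to test whether it makes the transition first order. In these models, strong suppression removes the massive confined phase altogether, however small the vortex tension is.

\medskip
\paragraph{Tricolour percolation:}
Colour the cells of the tiling of space by truncated octahedra independently with three colours. The edges where all three colours meet form disjoint paths. Sheffield and Yadin \cite{sy} proved that every choice of colour probabilities belongs to one of two phases. In the \emph{compact} phase, the length of the path through a given edge has an exponential tail. In the \emph{extended} phase, a box of side $R$ meets a path of diameter at least $R$ with probability bounded below uniformly in $R$. They asked whether the symmetric point is extended.

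\begin{corollary}
Tricolour percolation with probabilities $(1/3,1/3,1/3)$ is in the extended phase.
\end{corollary}

\begin{proof}
In a suitable basis, the cell centers form $\Z^3$, and the dual of the tiling is the standard subdivision of each unit cube into six tetrahedra. Write the colours as $P=\omega^p$. On each edge, let $e\in\{-1,0,1\}$ be the colour difference modulo 3.

The circulation of $e$ around a triangle is $\pm3$ if its corners have three different colours, and zero otherwise. This orients the paths, consistently because the circulations on a tetrahedron sum to zero. Each unit square consists of two triangles, so $J=\frac13\curl e$ is the sum of the currents $J_\Gamma$ of the individual paths. The paths can be followed locally from the colour differences, have bounded length within each unit cube, and are reversed by $p\to-p$.

Suppose the phase is compact, and use these paths as the lines in Step~2. They are finite, and eq.~(\ref{sparse}) follows from the exponential tail. Independent uniform colours are confined and clustering, so Steps~2 and 3 give a contradiction.
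\end{proof}

\medskip
\paragraph{Branching in time slices:}
Spatial Wilson loops keep their area law above the transition \cite{bali}. We now relate such loops to the branching that survives in time slices. In one slice, write $m=m_{123}$ and assume that the two-point functions of $n$ are absolutely summable. Let $S(k)$ and $S_m(k)$ be the Fourier transforms of $\av{n_{12}(0)n_{12}(x)}$ and $\av{m(0)m(x)}$, and put
\begin{equation}
K=\max_kS_m(k),\qquad
\Lambda=\frac12\sum_x(x_1^2+x_2^2+x_3^2)\,|\av{n_{12}(0)n_{12}(x)}|.
\end{equation}
We write $K=\kappa\hat\rho_B$. The dimensionless factor $\kappa$ measures correlations between branching points; it would be 1 for uncorrelated unit charges. In physical units, $a\Lambda$ is a length.

To remove the perimeter self-energy, we smear the Wilson loop. Fix an integer $r\ge2$. Let $u(h)$ equal 1 for $1\le h\le r$ and fall linearly to zero in $r$ steps on either side. Let $\tau(h)=\max(r-|h|,0)/r^2$, so that $\sum_h\tau(h)=1$. Define
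\begin{equation}
f(x)=u(x_1)u(x_2)\tau(x_3),\qquad X=(f,n_{12}).
\end{equation}
Consider the column of cubes with $1\le x_1,x_2\le r$. Let $\Phi_h$ be the flux through its cross section at height $h$, so that $\omega^{\Phi_0}$ is the $r\times r$ Wilson loop. Let $\Sigma_h$ be the outward flux through its walls between heights $0$ and $h$, with reversed sign for $h<0$. Finally, let $X_{\rm out}$ be the part of $X$ from outside the column. The smeared loop is
\begin{equation}
\widetilde W_r=\omega^{\Phi_0+Y},\qquad Y=X_{\rm out}-\sum_h\tau(h)\Sigma_h .
\end{equation}
The dressing $Y$ involves only plaquettes within distance $r$ of the contour, and none in the interior of the column. A vortex running through the column therefore changes $\widetilde W_r$ by the same center element as the ordinary loop.

\begin{theorem}
\label{t3}
For every integer $r\ge2$,
\begin{equation}
\mathrm{Re}\,\av{\widetilde W_r}\ge1-18\,Kr^3-66\,\Lambda/r .
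\label{wilson}
\end{equation}
In particular, if $\mathrm{Re}\,\av{\widetilde W_r}\le1/2$ at a size $\ell=ar\ge264\,a\Lambda$, then the branching density in the time slice obeys
\begin{equation}
\kappa\,\rho_B\ge\frac1{72\,\ell^3}.
\label{time}
\end{equation}
\end{theorem}

\begin{proof}
Summing eq.~(\ref{charge}) over the column gives $\Phi_h=\Phi_0-\Sigma_h+3Q_h$. Here $Q_h$ is the branching charge between heights $0$ and $h$, again with reversed sign for $h<0$. Averaging with $\tau$ yields
\begin{equation}
\Phi_0+Y=X-3(g,m).
\end{equation}
The function $g$ vanishes outside the column. Inside, it equals $\sum_{h>x_3}\tau(h)$ for $x_3\ge0$ and $-\sum_{h\le x_3}\tau(h)$ for $x_3<0$.

Direct summation gives
\[
\|u\|^2=\frac{5r^2-3r+1}{3r},\qquad\|\nabla u\|^2=\frac2r,\qquad
\|\tau\|^2=\frac{2r^2+1}{3r^3},\qquad\|\nabla\tau\|^2=\frac2{r^3}.
\]
Thus $\|u\|^2\le5r/3$ and $\|u\|^2\|\tau\|^2\le10/9$, and we find
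\[
\|f\|^2\le2r,\qquad\|\nabla f\|^2\le\frac{10}r,\qquad
\|g\|^2=\frac1{2r^2}\sum_{j=0}^{r-1}j^2(j+1)^2\le\frac{r^3}{10}.
\]

The inequality $1-\cos(k\cdot x)\le\frac12\hat k^2\sum_ix_i^2$ implies $|S(k)-S(0)|\le\Lambda\hat k^2$. For $k$ along the third axis, eq.~(\ref{charge}) gives the exact relation $9S_m(k)=\hat k^2S(k)$. Choosing such a $k$ with $\hat k^2=5/r^2$, we obtain
\[
S(0)\le\tfrac95Kr^2+5\Lambda/r^2 .
\]
Consequently,
\[
\av{X^2}\le S(0)\|f\|^2+\Lambda\|\nabla f\|^2\le3.6\,Kr^3+20\Lambda/r,
\qquad 9\av{(g,m)^2}\le0.9\,Kr^3 .
\]
Using $(\alpha+\beta)^2\le\frac32\alpha^2+3\beta^2$, we conclude that
\[
1-\mathrm{Re}\,\av{\widetilde W_r}\le\frac{2\pi^2}9\av{(\Phi_0+Y)^2}
\le\frac{2\pi^2}9\big(8.1\,Kr^3+30\Lambda/r\big),
\]
which implies eq.~(\ref{wilson}). Under the further assumptions, $66\Lambda/r\le1/4$ and hence $18Kr^3\ge1/4$. This is eq.~(\ref{time}).
\end{proof}

Suppose that $\Lambda$ is finite and the slice has no branching. Then $K=0$, and eq.~(\ref{wilson}) gives $\av{\widetilde W_r}\to1$ for large $r$. An area law for smeared spatial loops therefore requires branching in time slices at every temperature. This is consistent with the large remnant density observed above the transition in Ref.~\cite{sqr}. The bound (\ref{time}) survives the continuum limit whenever $\ell$ and $\kappa$ stay bounded.

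\section{Conclusion}

Under the stated decay conditions, branching is necessary for $SU(3)$ center vortices to confine. The confined phase contains branching lines on all large scales, and the branching density has lower bounds in physical units which do not involve the lattice spacing. The signed branching points also determine a strict order parameter $\B$, which could be evaluated on existing center projected configurations.

Several questions remain open. We have not proved the decay conditions for Yang-Mills theory in the maximal center gauge. Our density bounds are one-sided, so they do not show that $\rho_B$ converges as $a\to0$. Positivity of $\B$ is established only under the criteria of Theorem~\ref{t1}, and its behaviour just above the Yang-Mills transition has to be measured. Finally, Theorem~\ref{t2} gives lines of unbounded extent, but it does not decide whether an infinite branching line must exist.

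\end{document}
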